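# The converse of Abel's theorem for transcendental traces

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Abel-inverse theorem says that germs of analytic varieties are algebraic when they carry a form whose trace is rational or algebraic. We prove that it suffices for the trace to be a *classical* function of the intercept, for a non-thin set of slopes. This includes elementary, Liouvillian and holonomic traces, in every dimension, codimension and positive form degree. For algebraic traces we show that the jet of order $3d-1$ at a single slope suffices, where $d$ is the number of sheets, and that $3d-1$ is optimal. We also give a counterexample to one assertion of Weimann's Abel-inverse theorem and prove a corrected version under weaker hypotheses.

## 1. Introduction

### 1.1 Setting

Write points of $\mathbb C^n\times\mathbb C^r$ as $(x,y)$. Let $V$ be a finite union of irreducible germs of $n$-dimensional analytic sets, each meeting $\{x=0\}$ only at its centre. Let $\Phi$ be a meromorphic $q$-form on $V$, with $1\le q\le n$, that does not vanish identically on any component. We call $V$ *algebraic* if it lies in an algebraic set of dimension $n$.

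Let $a$ be an $n\times r$ matrix (the slope) and let $b\in\mathbb C^n$. For $(a,b)$ in a small polydisc $B$ about $0$, the $r$-plane $x=ay+b$ meets $V$ in $d$ points, counted with multiplicity. Let $B^\circ\subset B$ be the set where these points are distinct and are not poles of $\Phi$. Its complement is analytic and contains no slice $a=\text{const}$.

On a polydisc in $B^\circ$ the intersection points are holomorphic maps
$$\xi_j(a,b)=(a\,y_j(a,b)+b,\ y_j(a,b)),\qquad j=1,\dots,d.$$
Put
$$\Phi_j=\xi_j(a,\cdot)^*\Phi,\qquad T=\Phi_1+\dots+\Phi_d .$$
Thus $T$ is a $q$-form in $b$ depending on $a$. It is the part of the full trace $\operatorname{Tr}\Phi=\sum\xi_j^*\Phi$ that contains no $da$.

Each $\xi_j(a,\cdot)$ parametrizes an open piece of a component of $V$, and every component occurs. So $V$ is algebraic as soon as the $y_j(a,\cdot)$ are algebraic for one value of $a$.

### 1.2 Previous results

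Algebraicity of $V$ is known under each of the following hypotheses.

* $\operatorname{Tr}\Phi=0$: Lie, Darboux, Saint-Donat and Griffiths [Gr].
* $\operatorname{Tr}\Phi$ is rational: Henkin and Passare [HP], who deduce this from a theorem on meromorphic continuation. Fabre [Fa] treats residual currents, and Kisunko [Ki] treats real smooth variants.
* $n=1$ and $\operatorname{Tr}\Phi$ is algebraic in $(a,b)$: Collion [Co]. His proof also covers finitely valued continuation outside an algebraic hypersurface.
* $r=1$, $q=n$, and all coefficients of $\operatorname{Tr}\Phi$ are rational in $b$: Weimann [W1, Théorème 3], with a toric version in [W2].

In all these results the trace has finitely many branches. I know of no earlier result covering elementary or holonomic traces, even for plane curves.

### 1.3 New results

A one-variable function is *classical* if it lies in a finite tower of algebraic and strongly normal extensions of $\mathbb C(\tau)$. Section 2.1 gives the slightly wider definition that we use. This is the class of Painlevé and Umemura [Um]. It is closed under algebraic operations, integration, solving linear differential equations, and substitution into abelian functions.

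A set is *thin* if it lies in a countable union of nowhere dense, locally closed analytic sets. Thin sets have measure zero. In $\mathbb C$, thin means countable.

**Theorem A.** *There is a thin set $\Sigma\subset B^\circ\times\mathbb C^n$ with the following property. Suppose that, for a single $(a,b,v)\notin\Sigma$, the coefficients of $T(a,b+\tau v)$ are classical functions of $\tau$. Then $V$ is algebraic.*

*If $q=n$, then moreover each $\Phi_j(a,b+\tau v)$ is classical, and it is holonomic if $T(a,b+\tau v)$ is.*

**Corollary.** *Suppose that, for a non-thin set of slopes $a$, the coefficients of $T(a,\cdot)$ are algebraic, elementary, Liouvillian or holonomic functions of $b$. Then $V$ is algebraic. For plane curves it suffices that $T(a,\cdot)$ be classical for uncountably many $a$.*

Indeed, such functions restrict to classical functions on an open set of lines, and the fibre of $\Sigma$ over $a$ is thin for all $a$ outside a thin set. No uniformity in $a$ is assumed.

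Take for example $V=\{y=f(x)\}$ and $\Phi=dx$. For *every* transcendental germ $f$, the solution of the Kepler-type equation $x-af(x)=b$ is then a non-classical function of $b$, for all but countably many small $a$. For Kepler's equation itself, non-elementarity goes back to Liouville; see [JK] for recent results on it.

**Theorem B.** *Fix one slope $a_0$. Suppose that the coefficients of $\partial_a^\alpha T(a_0,\cdot)$ are algebraic in $b$ for all $|\alpha|\le 3d-1$. Then $V$ is algebraic. For every $n$ and $d$ this is false with $3d-2$ in place of $3d-1$, even if the derivatives are rational.*

Weimann's theorem also asserts that $\Phi$ is rational. That assertion is false: §6.1 gives a counterexample for every $n$, supported on hyperplanes. Hyperplanes are the only obstruction.

**Theorem C.** *Let $r=1$ and $q=n$. Suppose that $T(a,\cdot)$ is rational in $b$ for a non-thin set of $a$. Then the Zariski closure $\widetilde V$ of $V$ is a hypersurface of degree $d$. On each irreducible component of $\widetilde V$ that is not a hyperplane, $\Phi$ is the restriction of a rational form.*

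This uses one of the $n+1$ coefficient functions used in [W1].

### 1.4 Sharpness of Theorem A

1. *Countably many slopes do not suffice.* Take $V=\{e^x+e^y=2\}$ at the origin and $\Phi=dx$. For $a=p/s\in\mathbb Q$, the function $z=e^x$ satisfies $z^s(2-z)^{-p}=e^{sb}$. So $T(a,\cdot)$ is elementary for every small rational $a$.
2. *Arbitrary first-order equations cannot be allowed.* Take $V=\{y=e^x\}$ and $\Phi=dx$. Then $T=W\,db$ with $W=1/(1-ae^x)$, and $\partial_bW=W^3-W^2$ for every $a$.
3. *Degree $q=0$ cannot be allowed*, since $\operatorname{Tr}1=d$.

### 1.5 Method

The use of moments and of the shock-wave equation $\delta u=u\,\partial u$ is traditional [Gr, HP], and we recover the points from a Hankel system as in [W1]. The new ingredient is Theorem 3.1: a solution of the shock-wave equation that is classical with respect to $\partial$ alone is algebraic. Kowalski [Kw] recently studied the differentially transcendental solutions of this equation by model theory. Theorem 3.1 concerns the complementary, differentially algebraic case.

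## 2. Preliminaries

All fields have characteristic zero. We use two classical facts.

**(F1)** A holomorphic function on a polydisc that is algebraic (respectively rational) in each variable separately is algebraic (respectively rational) [BM, Ch. IX].

**(F2)** Let $K\subset E$ be differential fields with the same constants, and let $\theta_1,\dots,\theta_s\in E$ have derivatives in $K$. If they are linearly independent over the constants modulo $K$, then they are algebraically independent over $K$ (Ostrowski; see [Ko, Ch. VI]).

### 2.1 Classical elements

Let $K_1/K_0$ be an extension of differential fields, finitely generated as a field extension. Call it *admissible* if, for every differential field $L\supset K_1$ and every differential $K_0$-embedding $\sigma:K_1\to L$,
$$\sigma(K_1)\subset K_1\cdot\operatorname{Const}(L).$$
This expresses rational dependence on the constants of integration (compare [Ni]). Kolchin's strongly normal extensions [Ko, Ch. VI] are admissible by definition.

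An element $f$ of a differential field $E\supset\mathbb C(\tau)$ is *classical* if some differential extension of $E$ contains a tower
$$\mathbb C(\tau)=K_0\subset\dots\subset K_m\ni f$$
whose steps are finite or admissible.

**Lemma 2.1.** *The classical elements of $E$ form a differential subfield. It contains every element of $E$ that is algebraic over it or satisfies a nontrivial linear differential equation over it.*

*Proof.* Any two differential extensions of $E$ embed over $E$ in a third. Admissibility is preserved by taking the compositum with a larger base field. So finitely many classical elements lie in one tower. This gives all the claims except the one on linear equations.

A linear equation, homogeneous or not, makes $f$ a component of a vector $\mathbf f$ with $\mathbf f'=A\mathbf f$, where $A$ has entries in some $K_m$. Adjoin a matrix $Z$ of indeterminates with $Z'=AZ$. Then $c=Z^{-1}\mathbf f$ is constant. The extension $K_m(Z,c)/K_m$ is admissible, because $Z^{-1}\sigma Z$ and $\sigma c$ are constant. ∎

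The next lemma is standard.

**Lemma 2.2.** *Let $N$ be a field with commuting derivations $\partial,\delta$, and let $(E,\partial)$ extend $(N,\partial)$. Then $(E,\partial)$ is contained in an algebraically closed field $U$ with commuting derivations $\partial,\delta$, where $\delta$ extends the given derivation of $N$.*

*Proof.* Put $E_{-1}=N$ and $E_0=E$. Suppose that $\delta:E_{i-1}\to E_i$ commutes with $\partial$. Choose a transcendence basis $(z_\alpha)$ of $E_i/E_{i-1}$, and put $E_{i+1}=E_i(z'_\alpha)$ with new indeterminates $z'_\alpha$.

Extend $\delta$ to $E_i\to E_{i+1}$ by $\delta z_\alpha=z'_\alpha$, and extend $\partial$ by $\partial z'_\alpha=\delta(\partial z_\alpha)$. The commutator is a derivation $E_i\to E_{i+1}$ that kills $E_{i-1}$ and all $z_\alpha$, so it is zero. Take for $U$ the algebraic closure of $\bigcup E_i$. ∎

We also use the following observation. If $\tau\in K$ and $\partial\tau=1$, then in any $K[\partial]$-module
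$$\ker\partial^k=\sum_{i<k}\tau^i\ker\partial .\tag{1}$$
To see this, subtract $\tau^{k-1}\partial^{k-1}f/(k-1)!$ from $f\in\ker\partial^k$ and use induction.

### 2.2 Moments

**Lemma 2.3.** *Let $P$ be a field. Let $u_1,\dots,u_d\in\overline P$ be distinct and let $\varphi_1,\dots,\varphi_d\in\overline P$ be nonzero. Put $w_k=\sum_j\varphi_ju_j^k$ and $F=\prod_j(Y-u_j)$.*

*(a) The coefficients of $F$, and all the $w_k$, lie in $\mathbb Q(w_0,\dots,w_{2d-1})$. Moreover $\varphi_j=\sum_{k<d}c_k(u_j)w_k$, where the $c_k$ are polynomials, independent of $j$, over the field generated by the coefficients of $F$.*

*(b) Suppose that the $w_k$ lie in $P$. Let $\sigma$ be an automorphism of $P$, and let $Q$ be a polynomial of degree $e\ge1$ with $\sigma$-fixed coefficients. If $Q(\sigma)w_k=0$ for $0\le k<(e+1)d$, then $\sigma^mF=F$ for some $m\ge1$.*

*Proof.* (a) The sequence $(w_k)$ satisfies the recurrence with characteristic polynomial $F$. Its first $d$ instances form a linear system for the coefficients of $F$, with determinant
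$$\det(w_{i+k})_{0\le i,k<d}=\prod_j\varphi_j\prod_{i<j}(u_i-u_j)^2\ne0 .$$
For the last claim, expand the Lagrange polynomial $F(Y)/\big((Y-u_j)F'(u_j)\big)$ as $\sum_kc_k(u_j)Y^k$.

(b) Extend $\sigma$ to $\overline P$. Consider the formal sum $\mu=\sum\varphi_j[u_j]$, and put $\sigma\mu=\sum\sigma(\varphi_j)[\sigma u_j]$. The sum $Q(\sigma)\mu$ is supported on at most $(e+1)d$ points, and its first $(e+1)d$ moments vanish. By Vandermonde's determinant, $Q(\sigma)\mu=0$.

Hence every $\sigma^i\mu$ with $i\geq0$ is a linear combination of $\mu,\dots,\sigma^{e-1}\mu$. The roots of all the $\sigma^iF$ therefore lie in one finite set, and two of these polynomials coincide. ∎

### 2.3 Transport equations

Let $\Omega\subset B^\circ$ be a polydisc, and regard $v\in\mathbb C^n$ as an extra variable. Fix a linear form $\lambda$ on $\mathbb C^r$. Define commuting derivations, and functions $u_j$, by
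$$\partial=\sum_iv_i\frac{\partial}{\partial b_i},\qquad \delta=\sum_{i,l}v_i\lambda_l\frac{\partial}{\partial a_{il}},\qquad u_j=\lambda(y_j).$$

Fix a multi-index $J$ of length $q-1$, and let $\varphi_j$ be the coefficient of $db_J$ in the contraction $\iota_v\Phi_j$. When $q=n$ we simply take $\varphi_j=\Phi_j/db$, which differs from this by a factor $\pm v_i$. Put $w_k=\sum_j\varphi_ju_j^k$. Then $w_0$ is a linear combination of the coefficients of $T$, with weights depending only on $v$.

**Lemma 2.4.** *We have*
$$\delta u_j=u_j\,\partial u_j,\qquad \delta\varphi_j=\partial(u_j\varphi_j),\qquad \delta^kw_0=\partial^kw_k .\tag{2}$$

*Proof.* The plane with parameters $(a+\varepsilon v\lambda,\ b-\varepsilon u_jv)$ still passes through $\xi_j(a,b)$. Hence $\delta\xi_j=u_j\partial\xi_j$, which gives the first identity.

It also shows that $\delta\Phi_j$ is the Lie derivative of $\Phi_j$ along the vector field $u_jv$ in $b$-space:
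$$\delta\Phi_j=u_j\,\partial\Phi_j+d_bu_j\wedge\iota_v\Phi_j .$$
Contracting with $v$ gives the second identity. The first two identities give $\delta w_k=\partial w_{k+1}$, and the third follows. ∎

## 3. Classical solutions of the shock-wave equation

In this section $U$ is an algebraically closed field with commuting derivations $\partial,\delta$. We put $C=\ker\partial$, which is algebraically closed and $\delta$-stable. We assume that $U$ contains an element $\tau$ with $\partial\tau=1$. The words "admissible" and "Picard–Vessiot" refer to $\partial$ only.

**Theorem 3.1.** *Let $K_0\subset\dots\subset K_m$ be $\partial$-subfields of $U$, with $K_0\subset C(\tau)$ and each step finite or admissible. If $u\in K_m$ satisfies $\delta u=u\,\partial u$, then $u$ is algebraic over $C(\tau)$.*

The fields $K_i$ need not be $\delta$-stable. Let $K^{(i)}$ be the smallest algebraically closed subfield of $U$ that contains $C$ and $K_i$ and is stable under both derivations. After adjoining $\tau$ to the tower we may assume $\tau\in K_0$. Since $\delta\tau\in C$, we have $K^{(0)}=\overline{C(\tau)}$. A finite step gives $K^{(i)}=K^{(i-1)}$. So the theorem follows, by descending induction, from the next statement.

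**Proposition 3.2.** *Let $K\supset C(\tau)$ be an algebraically closed subfield of $U$, stable under $\partial$ and $\delta$. Let $K_1/K_0$ be admissible, with $K_0\subset K$ and $K_1\subset U$. Let $E$ be the $\{\partial,\delta\}$-field generated by $K$ and $K_1$. If $u\in U$ is algebraic over $E$ and $\delta u=u\,\partial u$, then $u\in K$.*

*Proof.* Let $F\in E[Y]$ be the monic minimal polynomial of $u$. Its roots $u_j$ all satisfy $\delta u_j=u_j\partial u_j$, because derivations extend uniquely to algebraic extensions. Put $p_k=\sum_ju_j^k\in E$. Then $\delta(p_k/k)=\partial(p_{k+1}/(k+1))$ for $k\geq1$, so
$$\partial^kp_{k+1}=(k+1)\,\delta^kp_1 .\tag{3}$$

Let $D=\delta-Y\partial$ act on polynomials in $Y$, with $DY=0$. Since $D(Y-u_j)=(Y-u_j)\,\partial u_j$, we get
$$DF=(\partial p_1)\,F .\tag{4}$$

For $f\in U$ write $M(f)=K[\partial]f$. Call $f$ *D-finite* if $\dim_KM(f)<\infty$. The D-finite elements form a ring. We must show that $F\in K[Y]$.

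**Step 1: the coefficients of $F$ are D-finite.**

Since $K$ is algebraically closed, $E\otimes_KE$ is a domain. Its fraction field $L$ carries both derivations. Identify $E$ with the first factor, and let $\sigma:E\to L$ be the inclusion of the second. Let $C'$ be the field of $\partial$-constants of $L$, and let $A=E[C']\subset L$. This ring is stable under $\partial$ and $\delta$. By linear disjointness from constants, $A\cong E\otimes_CC'$. It has three further properties.

* *$\sigma(E)\subset\operatorname{Frac}A$.* Admissibility gives $\sigma(K_1)\subset\operatorname{Frac}A$, and $\sigma$ fixes $K$ and commutes with both derivations.
* *$A$ is integrally closed.* The field $C'$ is a directed union of smooth $C$-algebras. So $A$ is a directed union of domains that are smooth over $E$.
* *Every nonzero $\partial$-stable ideal of $A$ equals $A$.* Choose in the ideal a nonzero element $\sum e_i\otimes c_i$ with the fewest terms, and normalize $e_1=1$. Its derivative has fewer terms, hence is zero. So the element lies in $C'$ and is a unit.

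Consider the nonzero ideal $\mathfrak a=\{s\in A:\ s\,\sigma F\in A[Y]\}$. For $s\in\mathfrak a$, equation (4) gives
$$D(s\,\sigma F)=\big(\delta s+s\,\partial\sigma p_1-Y\partial s\big)\,\sigma F\ \in A[Y].$$

Let $\nu$ be any valuation of $\operatorname{Frac}A$ that is nonnegative on $A$. Extend it to polynomials by taking the minimum over the coefficients. By Gauss's lemma,
$$\nu(\partial s)+\nu(\sigma F)\ \ge\ \nu\big(\delta s+s\,\partial\sigma p_1-Y\partial s\big)+\nu(\sigma F)\ \ge\ 0 .$$
Since $A$ is the intersection of these valuation rings, $\partial s\in\mathfrak a$. Thus $\mathfrak a$ is $\partial$-stable. Hence $\mathfrak a=A$ and $\sigma F\in A[Y]$.

The $\partial$-derivatives of an element $\sum e_ic_i\in A$ lie in the finite-dimensional $E$-span of the $c_i$. So the derivatives of each coefficient of $\sigma F$ are linearly dependent over $E$. They are then dependent over $K$, because $E$ and $\sigma(E)$ are linearly disjoint over $K$. This proves Step 1. In particular, all the $p_k$ are D-finite.

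**The Galois group.**

The $\partial$-field generated over $K$ by the coefficients of $F$ has constant field $C$. By Step 1 it embeds in a Picard–Vessiot extension $P/K$. Let $G$ be the Galois group of $P/K$. We recall the following facts [PS, Ch. 1 and §2.4].

* $G$ is a linear algebraic group over $C$, and $P^G=K$. It is connected because $K$ is algebraically closed. The stabilizer $H$ of $F$ is closed.
* On finite-dimensional $K[\partial]$-submodules of $P$ and their subquotients, $S(M)=\operatorname{Hom}_{K[\partial]}(M,P)$ is an exact contravariant functor to rational $G$-modules. It matches subquotients with subquotients, and sums of copies of $K$ with trivial representations.
* Evaluation at $f$ identifies $S(M(f))$ with the $C$-span of the orbit $Gf$.

The group $G$ is generated by its subgroups isomorphic to $\mathbb G_m$ or $\mathbb G_a$. Let $\Gamma$ be such a subgroup, and let $g\in\Gamma$ have infinite order. Every positive power of $g$ generates a Zariski dense subgroup of $\Gamma$. So Lemma 2.3(b), with all $\varphi_j=1$, gives this criterion:

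$(*)$ *If one nonzero polynomial $Q\in C[X]$ satisfies $Q(g)p_k=0$ for all $k\ge0$, then $\Gamma\subset H$.*

**Step 2: every subgroup $\mathbb G_m$ lies in $H$.**

Let $f$ be D-finite, with minimal operator $\mathcal L\in K[\partial]$. Applying $\delta$ to $\mathcal Lf=0$ gives $\mathcal L(\delta f)\in M(f)$. Hence $(M(f)+M(\delta f))/M(f)$ is a quotient of $K[\partial]/K[\partial]\mathcal L\cong M(f)$. So every composition factor of $M(\delta f)$ is a composition factor of $M(f)$. Also, $M(f)/M(\partial f)$ is either $0$ or the trivial module $K$.

By (3), every composition factor of every $M(p_k)$ is therefore trivial or a composition factor of $M(p_1)$. Consequently the eigenvalues of an element $g\in G$ on all the spaces $S(M(p_k))$ lie in one finite set $\Lambda$. If $g$ lies in a torus, it acts diagonalizably. Then $(*)$ applies with $Q=\prod_{\chi\in\Lambda}(X-\chi)$.

**Step 3: every subgroup $\mathbb G_a$ lies in $H$.**

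The subgroups $\mathbb G_m$ generate a closed normal subgroup $G_t$, and $G/G_t$ is unipotent. By Step 2, $G_t$ fixes $p_1$. Being normal, it fixes the whole orbit $Gp_1$. Thus $G$ acts unipotently on $S(M(p_1))$, and all composition factors of $M(p_1)$ are trivial.

Define $K$-subspaces of $U$ by
$$I_{-1}=0,\qquad I_i=\operatorname{span}_K\{f\in U:\ \partial f\in I_{i-1}\}.$$
By induction, these spaces increase and are stable under both $\partial$ and $\delta$. Each $I_i/I_{i-1}$ is a sum of copies of the trivial module.

Since $M(p_1)$ has trivial composition factors, $p_1\in I_m$ for some $m$. Then $\delta^kp_1\in I_m$ for every $k$. By (3), and by (1) applied in $U/I_m$,
$$p_k\in I_{m+1}\qquad\text{for all }k .$$
The point is that this bound does not depend on $k$.

The submodules $M(p_k)\cap I_i$ filter $M(p_k)$ with $m+2$ quotients, each a sum of trivial modules. Hence $(g-1)^{m+2}p_k=0$ for all $g\in G$ and all $k$, and $(*)$ applies.

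We conclude that $H=G$. So $F\in K[Y]$, and $u\in K$ because $K$ is algebraically closed. ∎

## 4. Proof of Theorem A

**The exceptional set.** Cover $B^\circ$ by countably many polydiscs. It suffices to construct $\Sigma$ over one of them, say $\Omega$. Choose a basis of linear forms $\lambda$ on $\mathbb C^r$ such that, for each of them, the functions $\lambda(y_1),\dots,\lambda(y_d)$ are distinct.

Let $R$ be the smallest $\mathbb Q$-algebra of holomorphic functions on $\Omega\times\mathbb C^n$ that:

* contains the coordinates of $b$ and $v$, the functions $\lambda(y_j)$, and the coefficients of the $\Phi_j$;
* is stable under $\partial$ and under the derivations $\delta$ attached to the chosen forms $\lambda$.

This is a countable domain. Let $\Sigma$ be the union of the zero sets of its nonzero elements, a thin set. Put $N=\operatorname{Frac}R$ and $t=b_1/v_1\in N$, so that $\partial t=1$ and $\delta t=0$.

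Let $(a^0,b^0,v^0)\notin\Sigma$ satisfy the hypothesis. Restriction to the line $\tau\mapsto(a^0,b^0+\tau v^0,v^0)$ is injective on $R$. It therefore embeds $(N,\partial)$ in the field $(\mathcal M,d/d\tau)$ of meromorphic germs at $\tau=0$. We identify $N$ with its image. Then $t-\tau\in\mathbb C$.

**Claim.** *If $f\in N$ is classical, so is $\delta f$.*

A classical tower has finite transcendence degree over $\mathbb C$. So $f$ satisfies an algebraic differential equation over a finitely generated subfield of $\mathbb C$. Hence $\mathbb Q(f,\partial f,\dots)$ has finite transcendence degree over $\mathbb Q$.

Choose a nonzero polynomial $Q$ over $\mathbb Q$, of least total degree, with $Q(f,\dots,\partial^sf)=0$. Applying $\delta$ gives
$$\sum_i\frac{\partial Q}{\partial X_i}(f,\dots,\partial^sf)\ \partial^i(\delta f)=0 .$$
By minimality, not all the coefficients vanish. Lemma 2.1 proves the claim.

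**Algebraicity.** Fix one of the forms $\lambda$ and an index $j_0$. Since $q\ge1$ and $\Phi_{j_0}\ne0$, we can choose $J$ in §2.3 so that $\varphi_{j_0}\ne0$ in $N$.

By hypothesis $w_0$ is classical. By the Claim and (2), so is every $\partial^kw_k$, and hence every $w_k$. Apply Lemma 2.3(a) to the indices $j$ with $\varphi_j\neq0$. It shows that $u=u_{j_0}$ and $\varphi_{j_0}$ are classical.

Take a differential extension of $\mathcal M$ containing a tower for $u$. Embed it by Lemma 2.2 in a field $U$ to which $\delta$ extends. By (2) and Theorem 3.1, $u$ is algebraic over $C(\tau)=C(t)$.

So for some $e$ the monomials $t^\alpha u^\beta$, with $0\le\alpha,\beta\le e$, are linearly dependent over $C$. Their $\partial$-Wronskian is therefore zero. This Wronskian is an element of $N$, so it vanishes identically as a function of $(a,b,v)$.

It follows that $u(a,\cdot)$ is algebraic along every line with $v_1\ne0$. By (F1), applied in $n$ independent such directions, $u(a,\cdot)$ is algebraic. Letting $\lambda$ and $j_0$ vary, we find that all the $y_j(a,\cdot)$ are algebraic. Hence $V$ is algebraic.

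**The form.** Let $q=n$. We have already shown that each $\varphi_j=\Phi_j/db$ is classical on the given line.

Suppose that $f\in N$ is holonomic on that line. Then finitely many of the elements $t^\alpha\partial^\beta f$ are linearly dependent over $\mathbb C$. By the Wronskian criterion they are dependent over the field $C_N\subset\mathbb C$ of $\partial$-constants of $N$. So $\mathcal Lf=0$ for some nonzero $\mathcal L\in C_N[t][\partial]$.

Applying $\delta$ gives $\mathcal L(\delta f)=-\mathcal L^\delta f$, where $\mathcal L^\delta\in C_N[t][\partial]$ is obtained by applying $\delta$ to the coefficients. Hence $\delta f$ is holonomic.

If $w_0$ is holonomic, then (2) shows that all the $w_k$ are. So is $\varphi_j=\sum_kc_k(u_j)w_k$, since the $c_k(u_j)$ are algebraic. ∎

## 5. Proof of Theorem B

Fix $(a,b,v)$, and restrict the functions of §2.3 to the line $\tau\mapsto(a,b+\tau v,v)$. Let $K$ be either $\mathbb C(\tau)$ or its algebraic closure in $\mathcal M$.

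**Lemma 5.1.** *Suppose that, on this line, the $u_j$ are distinct and $\delta^kw_0\in K$ for $0\le k\le3d-1$. Then $w_0,\dots,w_{3d-1}$ are $K$-linear combinations of $1$ and of primitives of elements of $K$. Moreover*
$$F=\prod_{\varphi_j\ne0}(Y-u_j)\ \in K[Y].$$

*Proof.* By (2), $\partial^kw_k\in K$ for $k\le3d-1$. Applying (1) in $\mathcal M/K$ gives
$$w_0,\dots,w_{3d-1}\in K+K\theta_1+\dots+K\theta_s,\qquad \partial\theta_l\in K .$$
We may take the $\theta_l$ to be $\mathbb C$-linearly independent modulo $K$. By (F2) they are then algebraically independent over $K$. By Lemma 2.3(a), the field $P=K(\theta_1,\dots,\theta_s)$ contains all the $w_k$ and the coefficients of $F$.

Let $\sigma_l$ be the $K$-automorphism of $P$ that sends $\theta_l$ to $\theta_l+1$ and fixes the other generators. Then $(\sigma_l-1)^2w_k=0$ for $k<3d$. By Lemma 2.3(b), some positive power of $\sigma_l$ fixes $F$. A periodic rational function is constant, so $F$ does not involve $\theta_l$. This holds for every $l$. ∎

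**Sufficiency.** Put $a=a_0$ and fix $j_0$. Choose $\lambda$ so that the functions $u_j(a_0,\cdot)$ are distinct. Choose $J$ so that $\varphi_{j_0}$ is not identically zero at $a=a_0$.

For $(b,v)$ in a nonempty open set, the values $u_j$ are distinct and $\varphi_{j_0}\ne0$. On the corresponding lines, $\delta^kw_0$ is algebraic for $k\le3d-1$ by hypothesis. By Lemma 5.1, $u_{j_0}$ is algebraic on these lines. By (F1), it is algebraic in $b$. The permitted forms $\lambda$ span the dual of $\mathbb C^r$, so $V$ is algebraic.

**Optimality.** Take $r=1$, $q=n$ and
$$V=\{y^d=1+\log(1+x_1)\},\qquad \Phi=\tfrac1d\,y^{1-d}\,dx_1\wedge\dots\wedge dx_n .$$
This $V$ has $d$ sheets and is not algebraic. Put $\ell=1+\log(1+b_1)$. At $a=0$,
$$w_k=\begin{cases}\ell^{(k+1)/d-1}&\text{if } d\mid k+1,\\ 0&\text{otherwise.}\end{cases}$$
The only nonzero $w_k$ with $k\le3d-2$ are $w_{d-1}=1$ and $w_{2d-1}=\ell$.

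Since (2) holds for all $v$, we have $\partial_a^\alpha w_0=\partial_b^\alpha w_{|\alpha|}$. As $2d-1\ge1$, this is rational in $b$ at $a=0$ for all $|\alpha|\le3d-2$. ∎

## 6. Traces rational in $b$

In this section $r=1$, $q=n$, $u_j=y_j$ and $\varphi_j=\Phi_j/db$. The full trace is
$$\operatorname{Tr}\Phi=\sum_j\varphi_j\bigwedge_{i=1}^n(db_i+y_j\,da_i).$$
Its nonzero coefficients are among $\pm w_0,\dots,\pm w_n$.

### 6.1 A counterexample

For $j=0,\dots,n+1$, let $V_j$ be the germ at $(0,j)$ of the hyperplane $y=j(1+x_1)$. On $V_j$ put
$$\Phi=m_j\,\frac{\log(1+x_1)}{(1+x_1)^{n+1}}\,dx_1\wedge\dots\wedge dx_n,\qquad m_j=(-1)^j\binom{n+1}{j}.$$

At the intersection point on $V_j$ we have $1+x_1=(1+b_1)/(1-ja_1)$ and $\det(\partial x/\partial b)=1/(1-ja_1)$. Therefore
$$w_k=(1+b_1)^{k-n-1}\sum_jm_j\,j^k(1-ja_1)^{n-k}\big(\log(1+b_1)-\log(1-ja_1)\big).$$

For $0\le k\le n$, the expression $j^k(1-ja_1)^{n-k}$ is a polynomial in $j$ of degree at most $n$. Its sum against the $m_j$ is zero, so $\log(1+b_1)$ cancels.

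Thus the whole trace is rational in $b$, with coefficients holomorphic in $a$. Yet $\Phi$ is not even algebraic on any component. This contradicts the assertion about $\Phi$ in [W1, Théorème 3]. The step that fails is Lemme 4(2) there: in this example $w_{n+1}$ is not rational in $b$.

### 6.2 Proof of Theorem C

**The degree.** Choose a polydisc $\Omega_1\times\Omega_2\subset B^\circ$ such that $w_0(a,\cdot)$ is rational for a non-thin set of $a\in\Omega_1$. For some $s$, the functions $b^\alpha$ and $b^\alpha w_0$, with $|\alpha|\le s$, are then linearly dependent for a non-thin set of $a$.

The maximal minors of their matrix of Taylor coefficients in $b$ are holomorphic in $a$, so they vanish identically. Hence $w_0$ is a quotient of polynomials in $b$ with coefficients holomorphic in $a$. For $a$ outside a proper analytic subset, all $a$-derivatives of $w_0$ are therefore rational in $b$.

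For such $a$, apply Lemma 5.1 with $K=\mathbb C(\tau)$ to the lines through points where no $\varphi_j$ vanishes. Together with (F1), it gives
$$F=\prod_{j=1}^d\big(Y-y_j(a,b)\big)\in\mathbb C(b)[Y].$$
In the coordinates $(b,y)=(x-ay,y)$, the irreducible factors of $F$ define the components of $\widetilde V$. A general line of slope $a$ meets $\widetilde V$ transversally in exactly $d$ finite points.

Call such a slope *good* if, in addition, the common point at infinity of these lines is not on the projective closure of $\widetilde V$. Good slopes form a dense open set. Taking one shows that $\deg\widetilde V=d$.

**The form.** Let $Z$ be a component of $\widetilde V$ of degree $e\ge2$, and let $J_Z$ be the set of its sheets. Fix a good slope $a$.

For $(b,v)$ in a dense open set, no $\varphi_j(a,b)$ vanishes and, by Bertini's theorem, the plane
$$\Pi=\{x=ay+b+\tau v\},\qquad\text{with coordinates }(\tau,y),$$
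cuts $Z$ in a reduced irreducible curve $\Gamma$ of degree $e$. Let $X$ be the normalization of this affine curve.

For small $\varepsilon$, the slope $a+\varepsilon v$ is good and defines the same plane $\Pi$, with $\tau$ replaced by $\tau_\varepsilon=\tau-\varepsilon y$. The map $\tau_\varepsilon:X\to\mathbb C$ is finite, hence surjective. On the $j$-th sheet of $\Gamma$, consider
$$\omega_j=\varphi_j(a+\varepsilon v,\ b+\tau_\varepsilon v)\,d\tau_\varepsilon .$$
This 1-form does not depend on $\varepsilon$. Indeed, it is the quotient of $\Phi$ by the differentials of $n-1$ fixed affine equations of $\Pi$.

Primitives of rational functions are sums of rational functions and logarithms. So Lemmas 5.1 and 2.3(a) give, for each small $\varepsilon$,
$$\omega_j=\eta+\sum_\beta\eta_\beta\,\log(\tau_\varepsilon-\beta),\qquad j\in J_Z .\tag{5}$$
Here $\beta$ runs over a finite subset of $\mathbb C$. The $\eta$ and $\eta_\beta$ are rational 1-forms on $\Gamma$, which depend on $\varepsilon$ but not on $j$.

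Let $S\subset X$ be the set of points around which the analytic continuation of $\omega_j$ has nontrivial local monodromy. This set does not depend on $\varepsilon$. By (5),
$$S=\bigcup_{\eta_\beta\ne0}\tau_\varepsilon^{-1}(\beta).$$

Suppose that $S\neq\emptyset$, and let $p\in\Gamma$ be the image of a point of $S$. For every small $\varepsilon$, the line $\tau_\varepsilon=\tau_\varepsilon(p)$ meets the projective closure of $\Gamma$ only in the image of $S$, which is finite. So all but finitely many of these lines meet it only at $p$. By Bézout's theorem, $p$ has multiplicity $e$ on $\Gamma$. Then $\Gamma$ is a union of lines, contradicting irreducibility and $e\ge2$.

Thus $S=\emptyset$ and all the $\eta_\beta$ vanish. The partial moments
$$w_k^Z=\sum_{j\in J_Z}\varphi_jy_j^k$$
are therefore rational on an open set of lines. By (F1) they are rational in $b$.

Finally, apply Lemma 2.3(a) to the sheets in $J_Z$. It gives $\varphi_j=\sum_kc_k(b,y_j)\,w_k^Z(b)$, with $c_k\in\mathbb C(b)[Y]$ independent of $j$. Hence $\Phi$ is the restriction of one rational form on $Z$. ∎

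## References

[BM] S. Bochner, W. T. Martin, *Several Complex Variables*, Princeton University Press, 1948.

[Co] S. Collion, Transformation d'Abel et formes différentielles algébriques, *C. R. Acad. Sci. Paris* 323 (1996), 1237–1242; arXiv:1010.0334.

[Fa] B. Fabre, Sur la transformation d'Abel–Radon des courants localement résiduels, *Ann. Sc. Norm. Super. Pisa* (5) 4 (2005), 27–57.

[Gr] P. Griffiths, Variations on a theorem of Abel, *Invent. Math.* 35 (1976), 321–390.

[HP] G. Henkin, M. Passare, Abelian differentials on singular varieties and variations on a theorem of Lie–Griffiths, *Invent. Math.* 135 (1999), 297–328.

[JK] R. Jaoui, J. Kirby, Integration in finite terms and exponentially algebraic functions, arXiv:2510.26248.

[Ki] V. Kisunko, The converse of Abel's theorem, AMS meeting abstract 1051-14-26.

[Ko] E. R. Kolchin, *Differential Algebra and Algebraic Groups*, Academic Press, 1973.

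[Kw] P. Kowalski, A minimal type of Morley rank ω in a partial differential field, arXiv:2609.18730.

[Ni] K. Nishioka, A note on the transcendency of Painlevé's first transcendent, *Nagoya Math. J.* 109 (1988), 63–67.

[PS] M. van der Put, M. F. Singer, *Galois Theory of Linear Differential Equations*, Springer, 2003.

[Um] H. Umemura, Birational automorphism groups and differential equations, *Nagoya Math. J.* 119 (1990), 1–80.

[W1] M. Weimann, La trace via le calcul résiduel : une nouvelle version du théorème d'Abel inverse, formes abéliennes, arXiv:math/0405491. Numbering refers to the May 2004 text. Published version: *Ann. Fac. Sci. Toulouse* 16 (2007), 397–424.

[W2] M. Weimann, Concavity, Abel-transform and the Abel-inverse theorem in smooth complete toric varieties, arXiv:0705.0247.
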